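\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{cov}[thm]{Convention}

\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}\newcommand{\id}{\mathrm{id}}
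\newcommand{\op}{\mathrm{op}}\newcommand{\h}{\mathrm h}
\newcommand{\PrL}{\mathcal P\mathrm r^L}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\cIdem}{cIdem}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Non-additive almost algebra and the classification of\\ dualizable presentable $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the presentable $\infty$-categories that are dualizable for the Lurie tensor product, with no stability or additivity assumption. They are exactly the hypercomplete, locally connected $\infty$-topoi in which effective epimorphisms are stable under products. Equivalently, they are the $\infty$-categories of almost presheaves attached to a small $\infty$-category and an idempotent ideal of its homotopy category.

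The main input is a non-additive form of higher almost algebra: under a completeness hypothesis, the coidempotent objects of a presentably monoidal $\infty$-category correspond to its idempotent ideals. This also gives an $\infty$-categorical Kelly--Lawvere theorem, and it describes the dualizable modules over every base satisfying the hypothesis.

Finally, the $1$-truncated objects of a dualizable presentable $\infty$-category decide whether it is a presheaf $\infty$-category. Its discrete objects do not.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Which presentable $\infty$-categories are dualizable? The answer depends on the base. Over spectra they are the compactly assembled stable $\infty$-categories \cite[Proposition D.7.3.1]{SAG}. Over connective spectra, Levy, Liang and Sosnilo \cite{LLS} recently gave two answers, in the spirit of a theorem of Roos on abelian categories \cite{Roo65}. The first is intrinsic: they are the separated Grothendieck prestable $\infty$-categories satisfying $\mathrm{AB4}^*$ and $\mathrm{AB6}$. The second is a presentation: they are the $\infty$-categories of connective almost modules for an idempotent ideal in $\pi_0$ of a connective $\mathbb E_1$-ring.

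This paper treats the universal base, the $\infty$-category $\cS$ of spaces, and hence dualizability in $\PrL$ itself. Ramzi \cite{Ram} proved that the dualizable objects are the retracts of presheaf $\infty$-categories, and that the retraction can be chosen to be an adjunction. It follows that they are the essential subtopoi of presheaf $\infty$-topoi. Two problems remain: to list these subtopoi, and to recognize them by elementary axioms. For ordinary topoi, Kelly and Lawvere \cite{KL} solved the first, and Roos \cite{Roo64} and Lucyshyn-Wright \cite{LW} studied the second. To our knowledge neither had been solved for $\infty$-topoi. We solve both.

The additive presentation rests on a theorem of Hebestreit and Scholze \cite{HS}, which lifts an idempotent ideal of $\pi_0R$ to an idempotent $R$-algebra by taking a limit of tensor powers. Liang extended it to left complete $t$-structures \cite[\S5.3]{Lia26a} and restated it in terms of coidempotent objects \cite[\S7.2]{Lia26b}. We use the same limit. Their proofs of its convergence use the quotient by the ideal, fibre sequences, and homotopy groups annihilated by the ideal, none of which is available for presheaves of spaces. We replace them with a retract argument for pushout products, which needs no exactness property of the ambient $\infty$-category.

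\subsection*{Main results}
\addcontentsline{toc}{subsection}{Main results}

An \emph{ideal} of a presentably monoidal $\infty$-category is a subobject $I$ of the unit. It is \emph{idempotent} if it is the image of $I\otimes I\to\one$. A map $\epsilon\colon J\to\one$ is \emph{coidempotent} if $J\otimes\epsilon$ and $\epsilon\otimes J$ are equivalences. Our only hypothesis is a form of Postnikov completeness, which we call \emph{tower-completeness} (Definition~\ref{def:complete}). It holds for Postnikov complete $\infty$-topoi, projectively generated $\infty$-categories, left complete prestable $\infty$-categories, presentable $(n,1)$-categories and $\mathrm{Cat}_\infty$.

\begin{ThmAlpha}[Theorem~\ref{thm:almost}]\label{A}
Let $\cV$ be a tower-complete presentably monoidal $\infty$-category. Taking images is an equivalence from the poset of coidempotent objects of $\cV$ to the poset of idempotent ideals. Its inverse sends $I$ to $I^\infty=\varprojlim_k I^{\otimes k}$, and the projection $I^\infty\to I^{\otimes k}$ is $(k-2)$-connected.
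\end{ThmAlpha}

No symmetry is assumed, so the theorem applies to endofunctors under composition. An idempotent ideal $I$ of a small $\cV$-enriched $\infty$-category $\cC$ acts on enriched presheaves. We call $X$ an \emph{almost presheaf} if $I(X)\to X$ is an equivalence, and write $\cP_\cV(\cC)^I$ for the $\infty$-category of these.

\begin{ThmAlpha}[Theorem~\ref{thm:modules} and Corollary~\ref{cor:KL}]\label{B}\leavevmode
\begin{enumerate}
\item Let $\cV$ be a tower-complete presentably symmetric monoidal $\infty$-category. A presentable $\cV$-module is dualizable if and only if it is equivalent to some $\cP_\cV(\cC)^I$.
\item Let $\cC$ be a small $\infty$-category. The essential subtopoi of $\cP(\cC)$ correspond bijectively to the idempotent two-sided ideals of the homotopy category $\h\cC$.
\end{enumerate}
\end{ThmAlpha}

Over $\cS$ we obtain the following classification, which is our main result.

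\begin{ThmAlpha}[Theorem~\ref{thm:main}]\label{C}
For a presentable $\infty$-category $\cX$, the following are equivalent:
\begin{enumerate}
\item $\cX$ is dualizable in $\PrL$.
\item $\cX\simeq\cP(\cC)^I$ for a small $\infty$-category $\cC$ and an idempotent ideal $I$ of $\h\cC$.
\item $\cX$ is a hypercomplete, locally connected $\infty$-topos in which every small product of effective epimorphisms is an effective epimorphism.
\end{enumerate}
\end{ThmAlpha}

Local connectedness here is the classical condition on the underlying $1$-topos. Thus, apart from hypercompleteness, the axioms in (3) say nothing about higher homotopy groups.

It remains to decide when such an $\infty$-topos is a presheaf $\infty$-category. Here the non-additive theory behaves differently from the additive one, because homotopy idempotents of spaces need not split.

\begin{ThmAlpha}[Theorems~\ref{thm:atomic} and~\ref{thm:exotic}]\label{D}
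A dualizable presentable $\infty$-category $\cX$ is a presheaf $\infty$-category if and only if $\tau_{\le1}\cX\simeq\Fun(\cD^\op,\cS_{\le1})$ for some small $\cD$. The truncation level is optimal: there is a dualizable $\cX$ with $\tau_{\le0}\cX\simeq\mathrm{Set}$ which has no atomic objects.
\end{ThmAlpha}

\subsection*{Outline}
\addcontentsline{toc}{subsection}{Outline}
\begin{itemize}
\item \textbf{Section 1} sets up connectivity and tower-completeness.
\item \textbf{Section 2} proves a non-additive Nakayama lemma and Theorem~\ref{A}.
\item \textbf{Section 3} applies Theorem~\ref{A} to endofunctors and proves Theorem~\ref{B}.
\item \textbf{Section 4} proves Theorem~\ref{C} and derives criteria for $1$-topoi, locales and truncations.
\item \textbf{Section 5} proves Theorem~\ref{D}.
\item \textbf{Section 6} records two questions.
\end{itemize}

\subsection*{Conventions and notations}
\addcontentsline{toc}{subsection}{Conventions and notations}
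\begin{itemize}
\item We follow \cite{HTT,HA}, except that a map of spaces is called $n$-connected when its fibres are $n$-connected. This is ``$(n+1)$-connective'' in \cite{HTT}. In an $\infty$-topos, the $(-1)$-connected maps are the effective epimorphisms.
\item We write $\cP(\cC)=\Fun(\cC^\op,\cS)$, with Yoneda embedding $y$. We put $\cP_n(\cC)=\Fun(\cC^\op,\cS_{\le n})$ and $\cP_\infty(\cC)=\cP(\cC)$.
\item For $u\colon A\to B$ and $f\colon X\to Y$, the pushout product is
\[u\pp f\colon (B\otimes X)\sqcup_{A\otimes X}(A\otimes Y)\longrightarrow B\otimes Y.\]
\end{itemize}

\section{Preliminaries}

This section collects what we need about connectivity in a general presentable $\infty$-category.

\subsection{Connected and truncated maps}

Let $\cX$ be presentable and let $n\ge-2$. A map $g$ is \emph{$n$-truncated} if $\Map(Z,g)$ has $n$-truncated fibres for all $Z$. Equivalently, $g$ is right orthogonal to the maps
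\begin{equation}\label{eq:gen}
S^{n+1}\cdot Z\longrightarrow Z,
\end{equation}
where $K\cdot Z$ is the colimit of the constant $K$-diagram and $S^{-1}=\varnothing$. It suffices to take $Z$ in a small set that generates $\cX$ under colimits. By \cite[Proposition 5.5.5.7]{HTT}, the $n$-truncated maps are therefore the right class of a factorization system, whose left class is the saturated class generated by \eqref{eq:gen}; see also \cite{GK}. Maps in the left class are called \emph{$n$-connected}. A map is \emph{$\infty$-connected} if it is $n$-connected for all $n$.

Every map is $(-2)$-connected. The $n$-connected maps are closed under composition and retracts, and if $f$ and $gf$ are $n$-connected, then so is $g$ \cite[Proposition 5.2.8.6]{HTT}. They are inverted by $\tau_{\le n}$, and $X\to\tau_{\le n}X$ is one of them. For $n=-1$, the middle term of the factorization is the \emph{image}.

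The next lemma is well known for $\infty$-topoi; see \cite{ABFJ}.

\begin{lem}\label{lem:conn}
The following hold for presentable $\infty$-categories.
\begin{enumerate}
\item Left adjoints preserve $n$-connected maps. A conservative functor with both adjoints preserves and detects them.
\item Let $\otimes$ be a bifunctor preserving colimits in each variable. If $u$ is $m$-connected and $f$ is $n$-connected, then $u\pp f$ is $(m+n+2)$-connected.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Right adjoints preserve $n$-truncated maps, which gives the first claim. A functor with both adjoints thus preserves the factorization. A map is $n$-connected exactly when its $n$-truncated factor is an equivalence, and a conservative functor detects this.

(2) Fix $f$ and $k$. By adjunction, $u\pp f$ is $k$-connected if and only if $u$ is left orthogonal to the pullback-hom of $f$ with every $k$-truncated map. Such $u$ form a saturated class, and the same holds with the roles of $u$ and $f$ exchanged. So we may assume that $u$ is $S^{m+1}\cdot Z\to Z$ and that $f$ is $S^{n+1}\cdot Z'\to Z'$. Their pushout product is $K\cdot(Z\otimes Z')\to Z\otimes Z'$, where $K$ is the join $S^{m+1}*S^{n+1}\simeq S^{m+n+3}$.
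\end{proof}

\subsection{Tower-complete $\infty$-categories}

\begin{de}\label{def:complete}
A sequence of maps $f_k$ is \emph{increasingly connected} if, for each $n$, the map $f_k$ is $n$-connected for all large $k$. A tower $\cdots\to X_1\to X_0$ is \emph{Cauchy} if its transition maps are increasingly connected. A cone over it is \emph{convergent} if its legs $X\to X_k$ are increasingly connected.

A presentable $\infty$-category is \emph{tower-complete} if a cone over a Cauchy tower is a limit cone precisely when it is convergent.
\end{de}

This is a variant of the highly connected towers of \cite[\S5.5.6]{HTT}, which are also used in \cite{Lia26a}.

\begin{rem}\label{rem:complete}
Let $\cX$ be tower-complete.
\begin{enumerate}
\item Every $\infty$-connected map is an equivalence, since it is a convergent cone over a constant tower.
\item Let $(X_k)$ be a Cauchy tower in which $X_{l+1}\to X_l$ is $n$-connected for all $l\ge k$. Then $\varprojlim X_\bullet\to X_k$ is $n$-connected, as one sees by factoring it through $X_l$ for large $l$.
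\item Postnikov towers are convergent cones, hence limit cones. By (2), the limit cone of a Postnikov pretower is a Postnikov tower. So $\cX$ is Postnikov complete, that is, $\cX\simeq\varprojlim_n\tau_{\le n}\cX$ \cite[Proposition 5.5.6.26]{HTT}.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem:transfer}\leavevmode
\begin{enumerate}
\item Small products of tower-complete $\infty$-categories are tower-complete.
\item Let $U\colon\cY\to\cX$ be a conservative, limit-preserving functor of presentable $\infty$-categories which preserves and detects increasingly connected sequences. If $\cX$ is tower-complete, then so is $\cY$.
\end{enumerate}
\end{lem}
\begin{proof}
In a product, limits and connectivity are computed componentwise, and Remark~\ref{rem:complete}(2) gives a bound that is uniform in the components. This proves (1). In (2), $U$ preserves and detects Cauchy towers, convergent cones and limit cones.
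\end{proof}

\begin{prop}\label{prop:examples}
The following are tower-complete:
\begin{enumerate}
\item Postnikov complete $\infty$-topoi, left complete presentable prestable $\infty$-categories, and presentable $(m,1)$-categories for finite $m$;
\item $\cP_\Sigma(\cC)$, for $\cC$ small with finite coproducts;
\item $\mathrm{Cat}_\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) In each case $\cX$ is Postnikov complete, and for every $n$ there is an $N$ such that every map inverted by $\tau_{\le N}$ is $n$-connected. One can take $N=n+1$ in the first two cases and $N=m$ in the third.

Let $(X_k)$ be Cauchy. For each $n$, the tower $(\tau_{\le n}X_k)_k$ is eventually constant. Its limits $Y_n$ are compatible under truncation, so they are the truncations of $Y=\varprojlim_nY_n$. Moreover
\[Y\simeq\varprojlim_n\varprojlim_k\tau_{\le n}X_k\simeq\varprojlim_kX_k.\]
Hence a cone with vertex $X$ is a limit cone if and only if, for each $n$, the map $\tau_{\le n}X\to\tau_{\le n}X_k$ is an equivalence for large $k$. By the preceding paragraph, this says that the cone is convergent.

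(2) The $n$-connected/$n$-truncated factorization in $\cS$ commutes with finite products. So the factorization in $\cP(\cC)$ of a map of $\cP_\Sigma(\cC)$ lies in $\cP_\Sigma(\cC)$, and it is also the factorization there. Apply Lemma~\ref{lem:transfer} to the inclusion.

(3) Let $N\colon\mathrm{Cat}_\infty\to\cP(\Delta)$ be the nerve, a fully faithful right adjoint. If $Nf$ is $n$-connected, then so is $f$, by Lemma~\ref{lem:conn}(1). Conversely, for $n\ge0$ let $H\cC$ be obtained from $\cC$ by $n$-truncating its mapping spaces. An $\infty$-category with $n$-truncated mapping spaces is an $(n+1)$-truncated object, so $H$ inverts every $(n+1)$-connected functor $f$. The map $N\cC\to NH\cC$ is $n$-connected, since it is so on cores and on mapping spaces. Thus $\tau_{\le n}Nf$ is an equivalence and $Nf$ is $(n-1)$-connected. Apply Lemma~\ref{lem:transfer}.
\end{proof}

\section{Almost algebra without additivity}

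We now prove Theorem~\ref{A}. The connectivity estimates hold without any completeness hypothesis, which enters only when we pass to the limit.

\begin{cov}
In this section $\cV$ is a presentably monoidal $\infty$-category, not necessarily symmetric, and $\cM$ is a left $\cV$-module in $\PrL$.
\end{cov}

\subsection{Ideals and coidempotent objects}

\begin{de}
An \emph{ideal} of $\cV$ is a $(-1)$-truncated map $\iota\colon I\to\one$. It is \emph{idempotent} if $I\otimes\iota\colon I\otimes I\to I$ is $(-1)$-connected. We write $\cIdem(\cV)\subset\cV_{/\one}$ for the full subcategory of those $\epsilon\colon J\to\one$ for which $J\otimes\epsilon$ and $\epsilon\otimes J$ are equivalences.
\end{de}

For an ideal, the maps $I\otimes\iota$ and $\iota\otimes I$ both become $\iota\otimes\iota$ after composition with the monomorphism $\iota$. Therefore
\begin{equation}\label{eq:swap}
I\otimes\iota\simeq\iota\otimes I,\qquad\text{and inductively}\qquad I^{\otimes k}\otimes\iota\simeq\iota\otimes I^{\otimes k}.
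\end{equation}

\begin{rem}\label{rem:poset}
For $J\in\cIdem(\cV)$, the functor $J\otimes-$ is a coreflection of $\cM$ onto
\[\cM^J=\{X\mid\epsilon\otimes X\text{ is an equivalence}\},\]
by the dual of \cite[Proposition 5.2.7.4]{HTT}. Suppose that there is a map $J\to J'$ in $\cIdem(\cV)$. Tensoring it with $J$ exhibits $J$ as a retract of $J'\otimes J$. So $J\in\cV^{J'}$, and $\Map_{/\one}(J,J')$ is contractible. Thus $\cIdem(\cV)$ is a poset, in which $J\le J'$ if and only if $\epsilon'\otimes J$ is an equivalence. For symmetric monoidal $\cV$ it is the smashing frame of \cite{Aok}.
\end{rem}

\subsection{A Nakayama lemma}

For $u\colon A\to B$ in $\cV$ and $f\colon X\to Y$ in $\cM$, let $Q(u,f)$ be the square
\[
\begin{tikzcd}[column sep=large]
A\otimes X\ar[r,"u\otimes X"]\ar[d,"A\otimes f"']&B\otimes X\ar[d,"B\otimes f"]\\
A\otimes Y\ar[r,"u\otimes Y"']\ar[ur,dashed]&B\otimes Y.
\end{tikzcd}
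\]
A \emph{filler} is a solution of this lifting problem, with its coherence data. By the universal property of the pushout, it is the same as a retraction, over $B\otimes Y$, of the canonical map from $B\otimes X$ to the source of $u\pp f$. In particular, a filler makes $B\otimes f$ a retract of $u\pp f$. The square is functorial in $u$, so the existence of a filler depends only on the homotopy class of $u$.

\begin{de}
Given $\epsilon\colon A\to\one$, a map $f$ in $\cM$ is \emph{$A$-invertible} if $Q(\epsilon,f)$ has a filler.
\end{de}

This replaces the additive condition that the cofibre of $f$ is annihilated by $A$.

\begin{ex}\label{ex:mono}
A monomorphism $f\colon X\to Y$ is $A$-invertible as soon as $A\otimes Y\to Y$ factors through it. Indeed, $f$ is a subterminal object of $\cM_{/Y}$, so all the coherences are automatic.
\end{ex}

\begin{lem}[Nakayama lemma]\label{lem:nakayama}
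Let $\epsilon\colon A\to\one$ be a map and let $f$ be $A$-invertible. Then $A\otimes f$ is a retract of $(A\otimes\epsilon)\pp f$. In particular:
\begin{enumerate}
\item If $A\otimes\epsilon$ is $(-1)$-connected and $f$ is $n$-connected, then $A\otimes f$ is $(n+1)$-connected.
\item If $A\otimes\epsilon$ is an equivalence, then so is $A\otimes f$.
\end{enumerate}
\end{lem}
\begin{proof}
Applying $A\otimes-$ to a filler of $Q(\epsilon,f)$ gives a filler of $Q(A\otimes\epsilon,f)$, whose right-hand side is $A\otimes f$. This proves the first claim. Now (1) follows from Lemma~\ref{lem:conn}(2). For (2), the pushout product of an equivalence with any map is an equivalence.
\end{proof}

For an ideal, the lemma can be iterated.

\begin{prop}\label{prop:estimate}
Let $I$ be an idempotent ideal and let $f$ be $I$-invertible. For all $k\ge0$, the map $I^{\otimes k}\otimes f$ is $I$-invertible and $(k-2)$-connected. In particular,
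\[d_k=I^{\otimes k}\otimes\iota\colon I^{\otimes(k+1)}\longrightarrow I^{\otimes k}\]
is $(k-2)$-connected.
\end{prop}
\begin{proof}
Suppose that $g$ is $I$-invertible. Applying $I\otimes-$ to a filler gives a filler of $Q(I\otimes\iota,g)$. By \eqref{eq:swap},
\[Q(I\otimes\iota,g)\simeq Q(\iota\otimes I,g)\simeq Q(\iota,I\otimes g).\]
So $I\otimes g$ is again $I$-invertible. Since $f$ is $(-2)$-connected, the first assertion follows by induction from Lemma~\ref{lem:nakayama}(1). It applies to $f=\iota$ by Example~\ref{ex:mono}.
\end{proof}

\subsection{The classification of coidempotent objects}

\begin{thm}\label{thm:almost}
Assume that $\cV$ is tower-complete. Sending $J\to\one$ to its image defines an equivalence of posets
\[\cIdem(\cV)\xrightarrow{\ \sim\ }\{\text{idempotent ideals of }\cV\}.\]
The inverse sends $I$ to the limit $I^\infty$ of the tower $(I^{\otimes k},d_k)$. The projection $q_k\colon I^\infty\to I^{\otimes k}$ is $(k-2)$-connected.
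\end{thm}
\begin{proof}
\emph{Step 1: an idempotent ideal $I$ is the image of a coidempotent object.}
The tower is Cauchy by Proposition~\ref{prop:estimate}, and $q_k$ is $(k-2)$-connected by Remark~\ref{rem:complete}(2). Put $J=I^\infty$ and $\epsilon=q_0$. As $q_1$ is $(-1)$-connected, the image of $\epsilon$ is $I$.

Precompose the limit cone with $J\otimes\iota\colon J\otimes I\to J$. The $k$-th leg of the new cone is $d_k\circ(q_k\otimes I)$, which is $(k-2)$-connected. So this is also a limit cone, and $J\otimes\iota$ is an equivalence. Precomposing instead with $\iota\otimes J$ gives the legs $(\iota\otimes I^{\otimes k})\circ(I\otimes q_k)$. These are $(k-2)$-connected by \eqref{eq:swap}, so $\iota\otimes J$ is an equivalence too.

It follows that $J\otimes\iota^{\otimes k}$ is an equivalence for every $k$. Hence
\[J\otimes\epsilon\simeq(J\otimes\iota^{\otimes k})\circ(J\otimes q_k)\]
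is $(k-2)$-connected for every $k$. It is an equivalence by Remark~\ref{rem:complete}(1). The same argument applies to $\epsilon\otimes J$.

\emph{Step 2: a coidempotent object is recovered from its image.}
Let $\epsilon\colon J\to\one$ be any coidempotent object, with image factorization $J\xrightarrow{p}I\xrightarrow{\iota}\one$. Both $p\otimes p$ and
\[(I\otimes\iota)\circ(p\otimes p)\simeq p\circ(J\otimes\epsilon)\]
are $(-1)$-connected. By cancellation so is $I\otimes\iota$, and $I$ is idempotent.

The map $\iota$ is $J$-invertible by Example~\ref{ex:mono}, so $J\otimes\iota$ is an equivalence by Lemma~\ref{lem:nakayama}(2). Reversing the monoidal structure shows that $\iota\otimes J$ is an equivalence. By two-out-of-three, the maps $J^{\otimes k}\otimes p$ and $p^{\otimes k}\otimes J$ are equivalences for $k\ge1$. These are the left and top sides of $Q(p^{\otimes k},p)$, so
\[p^{\otimes k}\pp p\simeq p^{\otimes(k+1)}.\]
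By Lemma~\ref{lem:conn}(2) and induction, $p^{\otimes k}$ is $(k-2)$-connected.

The maps $p^{\otimes k}$ form a map from the tower $(J^{\otimes k})_{k\ge1}$ to the tower $(I^{\otimes k})_{k\ge1}$. The transition maps of the first tower are equivalences. We therefore obtain a convergent cone with vertex $J$ over the second, and $J\simeq I^\infty$ over $\one$.

\emph{Step 3: the order.}
Taking images preserves the order. Conversely, an inclusion $I\subset I'$ induces a map of towers, and hence a map $I^\infty\to I'^\infty$ over $\one$.
\end{proof}

\begin{cor}\label{cor:discrete}
Suppose that the underlying $\infty$-category of $\cV$ is a Postnikov complete $\infty$-topos, or is projectively generated, or is left complete prestable. Then truncation induces an equivalence $\cIdem(\cV)\simeq\cIdem(\tau_{\le0}\cV)$.
\end{cor}
\begin{proof}
In each case the monoidal functor $\tau_{\le0}$ preserves images and identifies the subobjects of $X$ with those of $\tau_{\le0}X$. So it identifies the idempotent ideals of $\cV$ with those of $\tau_{\le0}\cV$. Apply Theorem~\ref{thm:almost} to both.
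\end{proof}

\begin{rem}
The prestable case of the corollary corresponds to the results of \cite{HS,Lia26a,Lia26b}. The other two cases include bimodules over monoids in spaces, over monoids in pointed spaces, and over semiring spaces.

In an $(n+1,1)$-category, the theorem gives $I^\infty\simeq I^{\otimes(n+2)}$. For $n=0$ this is the module $I\otimes I$ of classical almost ring theory \cite{GR}. The exponent agrees with the familiar fact that $n+2$ plus constructions sheafify an $n$-truncated presheaf; see \cite{AL}.
\end{rem}

\section{Dualizable modules}

We apply Theorem~\ref{thm:almost} to the monoidal $\infty$-category of endofunctors of a presheaf $\infty$-category.

\subsection{Almost presheaves over a general base}

Let $\cV$ be presentably symmetric monoidal, and let $\cN$ be a $\cV$-module in $\PrL$. A map of $\cV$-modules is an \emph{internal left adjoint} if its right adjoint preserves colimits and tensors with objects of $\cV$. A \emph{closed submodule} of $\cN$ is a full submodule whose inclusion $j_!$ is an internal left adjoint. We write $j^*$ for the right adjoint.

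The $\infty$-category $\End_\cV(\cN)$ of colimit-preserving $\cV$-linear endofunctors is presentably monoidal under composition, and it acts on $\cN$. A closed submodule gives the coidempotent object $j_!j^*\to\id$. Conversely, for a coidempotent $J$, the subcategory $\cN^J$ is closed under colimits and tensors, and it is presentable. Its coreflection is $J$, so it is a closed submodule. With Remark~\ref{rem:poset}, this gives an equivalence of posets
\begin{equation}\label{eq:closed}
\{\text{closed submodules of }\cN\}\simeq\cIdem(\End_\cV(\cN)).
\end{equation}

We use the following result of Ramzi. Here $\cP_\cV(\cC)$ is the $\cV$-module of enriched presheaves. Modules of this form are exactly the atomically generated ones of \cite{Ram}.

\begin{thm}[{\cite[Theorem 1.49]{Ram}}]\label{thm:ramzi}
A $\cV$-module in $\PrL$ is dualizable if and only if it is equivalent to a closed submodule of $\cP_\cV(\cC)$ for some small $\cV$-enriched $\infty$-category $\cC$.
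\end{thm}

\begin{de}
An \emph{idempotent ideal} of $\cC$ is an idempotent ideal of $\End_\cV(\cP_\cV(\cC))$, that is, an idempotent sub-bimodule of the hom bimodule of $\cC$. For such an $I$, let $\cP_\cV(\cC)^I$ be the full subcategory of those $X$ for which $I(X)\to X$ is an equivalence.
\end{de}

\begin{lem}\label{lem:end}
If $\cV$ is tower-complete, then so are $\cN=\cP_\cV(\cC)$ and $\End_\cV(\cN)$.
\end{lem}
\begin{proof}
Each representable presheaf defines an internal left adjoint $x_c\colon\cV\to\cN$, whose right adjoint $x_c^R$ is evaluation at $c$. The functors $x_c^R$ are jointly conservative and have both adjoints.

The functors
\[\End_\cV(\cN)\longrightarrow\End_\cV(\cV)\simeq\cV,\qquad F\longmapsto x_c^R\,F\,x_{c'}\]
preserve colimits and have the left adjoints $G\mapsto x_c\,G\,x_{c'}^R$. They are jointly conservative, because the representables generate $\cN$ under colimits and tensors. In both cases we conclude by Lemmas~\ref{lem:conn}(1) and~\ref{lem:transfer}.
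\end{proof}

\begin{thm}\label{thm:modules}
Let $\cV$ be tower-complete and presentably symmetric monoidal.
\begin{enumerate}
\item The assignment $I\mapsto\cP_\cV(\cC)^I$ is an equivalence from the poset of idempotent ideals of $\cC$ to the poset of closed submodules of $\cP_\cV(\cC)$. The coreflection onto $\cP_\cV(\cC)^I$ is $I^\infty$.
\item A $\cV$-module is dualizable if and only if it is equivalent to some $\cP_\cV(\cC)^I$.
\item Every dualizable $\cV$-module is tower-complete, and in particular Postnikov complete.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By \eqref{eq:closed}, Lemma~\ref{lem:end} and Theorem~\ref{thm:almost}, it suffices to show that $I(X)\to X$ is an equivalence exactly when $I^\infty(X)\to X$ is. Suppose that the first map is an equivalence. Then the second identifies with $I^\infty(X)\to I^{\otimes k}(X)$ for every $k$. It is therefore $\infty$-connected, hence an equivalence. The converse holds because $\iota\otimes I^\infty$ is an equivalence.

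(2) Combine (1) with Theorem~\ref{thm:ramzi}.

(3) Both $j_!$ and $j^*$ preserve $n$-connected maps. Let $(X_k)$ be a Cauchy tower in $\cP_\cV(\cC)^I$. Its limit cone is obtained by applying $j^*$ to the limit cone of $(j_!X_k)$, so it is convergent. Conversely, $j_!$ sends a convergent cone to a limit cone, and fully faithful functors detect limit cones.
\end{proof}

\subsection{Essential subtopoi}

Now take $\cV=\cS$. An endofunctor $F$ of $\cP(\cC)$ preserving colimits corresponds to the functor $\cC^\op\times\cC\to\cS$ given by $F(c,c')=F(yc')(c)$. The identity corresponds to $\Map_\cC$, and
\begin{equation}\label{eq:coend}
F(X)(c)\simeq\int^{b\in\cC}F(c,b)\times X(b).
\end{equation}
Subobjects of a presheaf are determined on $\pi_0$. So an ideal of $\cC$ is a set $I$ of morphisms of $\h\cC$ that is closed under composition with arbitrary morphisms on either side. The map from $\coprod_bF(c,b)\times X(b)$ to \eqref{eq:coend} is surjective on $\pi_0$. Hence $I$ is idempotent if and only if every morphism in $I$ is a composite of two morphisms in $I$.

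A subtopos $j_*\colon\cX\hookrightarrow\cP(\cC)$ is \emph{essential} if its reflection $j^*$ has a left adjoint $j_!$.

\begin{cor}[Kelly--Lawvere theorem for $\infty$-topoi]\label{cor:KL}
The poset of essential subtopoi of $\cP(\cC)$ is equivalent to the poset of idempotent two-sided ideals of $\h\cC$. The subtopos attached to $I$ is equivalent to $\cP(\cC)^I$ and is Postnikov complete. Its reflection inverts a sieve $R\subset yc$ if and only if $R$ contains $I(-,c)$.
\end{cor}
\begin{proof}
In an adjoint triple $j_!\dashv j^*\dashv j_*$, the functor $j_!$ is fully faithful if and only if $j_*$ is. Essential subtopoi therefore correspond to closed submodules. Both are ordered by reverse inclusion of the classes of maps inverted by $j^*$. Theorem~\ref{thm:modules} gives the first two claims.

The image of $I^\infty(yc)\to yc$ is $I(-,c)$. If $I^\infty(R)\to I^\infty(yc)$ is an equivalence, this image lies in $R$. Conversely, if the image lies in $R$, then $R\to yc$ is $I^\infty$-invertible by Example~\ref{ex:mono}, and Lemma~\ref{lem:nakayama}(2) applies.
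\end{proof}

\begin{rem}\label{rem:trunc}
Truncation $\tau_{\le n}(-)\simeq-\otimes\cS_{\le n}$ is a $2$-functor on $\PrL$; see \cite[Example 4.8.1.22]{HA}. It preserves the adjunction $j_!\dashv j^*$ and the invertibility of its unit. So $\tau_{\le n}j_!$ identifies $\tau_{\le n}(\cP(\cC)^I)$ with a closed submodule of $\cP_n(\cC)$. The counit at $\tau_{\le n}X$ is the truncation of $I^\infty(X)\to X$.
\end{rem}

\section{Dualizable objects of $\PrL$}

We now turn the presentation by almost presheaves into an intrinsic characterization.

\subsection{Smallest covering sieves}

\begin{de}
An object $V$ is \emph{indecomposable} if $\Map(V,-)$ preserves coproducts. A presentable $\infty$-category is \emph{locally connected} if every object is a coproduct of indecomposable objects.
\end{de}

In an $\infty$-topos, decompositions of $V$ indexed by a set $S$ are maps from $V$ to the discrete object $\coprod_S*$. So they agree with decompositions of $\tau_{\le0}V$. An $\infty$-topos $\cX$ is therefore locally connected if and only if the $1$-topos $\tau_{\le0}\cX$ is.

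\begin{lem}\label{lem:necessary}
Let $0\le n\le\infty$, and let $\cX$ be a closed submodule of $\cP_n(\cC)$. Then $\cX$ is locally connected, and its $k$-connected maps are stable under small products for every $k$.
\end{lem}
\begin{proof}
Let $X\in\cX$. The fibres $X_s$ of the map from $X$ to the constant presheaf $\pi_0(\colim X)$ are indecomposable in $\cP_n(\cC)$, and their coproduct is $X$. The counit at $X$ is an equivalence, and it is the coproduct of the counits at the $X_s$. So each of these is an equivalence, and $X_s\in\cX$. As $\cX$ is closed under coproducts, $X_s$ is indecomposable in $\cX$.

Let $f_\alpha$ be $k$-connected maps in $\cX$. The maps $j_!f_\alpha$ are $k$-connected, that is, pointwise $k$-connected maps of spaces. So is their product. Hence $\prod f_\alpha\simeq j^*\prod j_!f_\alpha$ is $k$-connected.
\end{proof}

The passage from smallest covering sieves to idempotent ideals in the next two statements is as in \cite{KL}.

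\begin{lem}\label{lem:smallest}
Let $\cX$ be an $\infty$-topos or a $1$-topos. Assume that it is locally connected and that its effective epimorphisms are stable under small products. Let $\cC\subset\cX$ be a small full subcategory which generates $\cX$ under colimits. Call a sieve on $c\in\cC$ covering if its members form a jointly effective epimorphic family in $\cX$. Then every $c\in\cC$ has a smallest covering sieve.
\end{lem}
\begin{proof}
Let $\{R_\alpha\}$ be the set of all covering sieves on $c$. Let $E_\alpha\to c$ be the coproduct of representatives of the members $d\to c$ of $R_\alpha$. Each is an effective epimorphism. Their product $E\to c$ in $\cX_{/c}$ is a pullback of $\prod_\alpha E_\alpha\to\prod_\alpha c$, so it is an effective epimorphism too.

Write $E=\coprod_sV_s$ with $V_s$ indecomposable. For all $s$ and $\alpha$, the map $V_s\to E_\alpha$ factors through one summand. Hence every composite $c'\to V_s\to c$ with $c'\in\cC$ belongs to every $R_\alpha$. These composites cover $c$, since $\cC$ generates $\cX$. So $\bigcap_\alpha R_\alpha$ is covering.
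\end{proof}

\begin{prop}\label{prop:recognition}
Let $L\colon\cP(\cC)\to\cX$ be a left exact localization onto a hypercomplete $\infty$-topos. Suppose that for each $c\in\cC$ there is a smallest sieve $I(-,c)\subset yc$ inverted by $L$. Then $I$ is an idempotent ideal and $\cX\simeq\cP(\cC)^I$.
\end{prop}
\begin{proof}
The sieves inverted by $L$ form a Grothendieck topology. For $g\colon c\to c'$, the sieve $g^*I(-,c')$ is covering, so it contains $I(-,c)$. Thus $I$ is a two-sided ideal. By transitivity, the composites of two members of $I$ with target $c$ form a covering sieve, which must contain $I(-,c)$. Thus $I$ is idempotent.

By Corollary~\ref{cor:KL}, the functor $j^*\colon\cP(\cC)\to\cP(\cC)^I$ is also a left exact localization onto a hypercomplete $\infty$-topos, and it inverts the same sieves as $L$. We check that the two functors invert the same maps.

A monomorphism $R\to Y$ is the colimit of its pullbacks to representables. So a left exact localization inverts it if and only if it inverts all these pullbacks. Hence $L$ and $j^*$ invert the same monomorphisms. Both preserve images, so they send the same maps to effective epimorphisms. Finally, a map in a hypercomplete $\infty$-topos is an equivalence if and only if it and all its iterated diagonals are effective epimorphisms \cite[Proposition 6.5.1.18]{HTT}. Both functors preserve diagonals, so they invert the same maps.
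\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
For a presentable $\infty$-category $\cX$, the following are equivalent:
\begin{enumerate}
\item $\cX$ is dualizable in $\PrL$.
\item $\cX\simeq\cP(\cC)^I$ for a small $\infty$-category $\cC$ and an idempotent ideal $I$ of $\h\cC$.
\item $\cX$ is a hypercomplete, locally connected $\infty$-topos whose effective epimorphisms are stable under small products.
\end{enumerate}
\end{thm}
\begin{proof}
The equivalence of (1) and (2) is Theorem~\ref{thm:modules} for $\cV=\cS$. Corollary~\ref{cor:KL} and Lemma~\ref{lem:necessary} show that (2) implies (3).

Assume (3). By the proof of \cite[Proposition 6.1.5.3]{HTT}, there is a small full subcategory $\cC\subset\cX$ such that the induced functor $L\colon\cP(\cC)\to\cX$ is a left exact localization. Since $L$ preserves images, it inverts a sieve exactly when the sieve is covering in the sense of Lemma~\ref{lem:smallest}. That lemma and Proposition~\ref{prop:recognition} give (2).
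\end{proof}

\begin{cor}\label{cor:locale}\leavevmode
\begin{enumerate}
\item The hypercomplete $\infty$-topos associated with a $1$-topos $\cE$ is dualizable if and only if $\cE$ is an essential subtopos of a presheaf $1$-topos.
\item The $\infty$-topos of hypersheaves on a locale is dualizable if and only if its frame of opens is completely distributive.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Necessity is Remark~\ref{rem:trunc} with $n=0$. For sufficiency, present $\cE$ by a small generating full subcategory $\cC$ closed under finite limits. Lemmas~\ref{lem:necessary} and~\ref{lem:smallest} provide smallest covering sieves on $\cC$. Apply Proposition~\ref{prop:recognition} to hypersheafification.

(2) Let $\cC$ be the frame of opens. By Theorem~\ref{thm:main}, Lemma~\ref{lem:smallest} and Proposition~\ref{prop:recognition}, dualizability holds exactly when, for each open $U$, there is a smallest downward closed family of opens with join $U$. This is Raney's criterion for complete distributivity \cite{Ran}.
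\end{proof}

\begin{cor}
A Postnikov complete $\infty$-topos $\cX$ is dualizable if and only if $\tau_{\le n}\cX$ is dualizable over $\cS_{\le n}$ for all $n\ge0$.
\end{cor}
\begin{proof}
Base change preserves dualizability, which gives one direction. Conversely, Theorem~\ref{thm:ramzi} and Lemma~\ref{lem:necessary} apply to each $\tau_{\le n}\cX$. In particular, $\cX$ is locally connected. For $k\le n$, the $k$-connected/$k$-truncated factorization in $\cX$ of a map of $n$-truncated objects stays in $\tau_{\le n}\cX$. So the two notions of $k$-connected map agree there.

Given objects $X_\alpha$, each map $\prod\tau_{\le n+1}X_\alpha\to\prod\tau_{\le n}X_\alpha$ is therefore $n$-connected. The limit of this tower is $\prod X_\alpha$. By Remark~\ref{rem:complete}(2), the functor $\tau_{\le0}$ preserves products. It also preserves and detects effective epimorphisms, and these are stable under products in $\tau_{\le0}\cX$. So $\cX$ satisfies Theorem~\ref{thm:main}(3).
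\end{proof}

\begin{ex}
Each of the three conditions on the $\infty$-topos in Theorem~\ref{thm:main}(3) is needed.
\begin{enumerate}
\item The $\infty$-topos of parametrized spectra is not hypercomplete. It satisfies the other two conditions, since both can be checked on base spaces.
\item Sheaves on the Cantor set are not locally connected. They are hypercomplete, and their effective epimorphisms are the maps that are surjective on $\pi_0$ over every clopen subset. These are stable under products.
\item Sheaves on $[0,1]$ are hypercomplete and locally connected. The interval has no smallest covering sieve, so the condition on products fails by Lemma~\ref{lem:smallest}.
\end{enumerate}
\end{ex}

\section{Atomic generation}

An object $T$ is \emph{atomic} if $\Map(T,-)$ preserves all small colimits. In $\cP(\cC)$, the atomic objects are the retracts of representables \cite[Proposition 5.1.6.8]{HTT}. In this section we determine when $\cP(\cC)^I$ is generated by atomic objects.

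\subsection{Detection on $1$-truncated objects}

\begin{lem}\label{lem:trace}
Let $\cD\subset\cP(\cC)$ be a small full subcategory of atomic objects. Let $I$ be the ideal of those $f$ for which $y(f)$ factors through an object of $\cD$. Then $I$ is idempotent and $\cP(\cC)^I\simeq\cP(\cD)$.
\end{lem}
\begin{proof}
The functor $\cP(\cD)\to\cP(\cC)$ is fully faithful \cite[Proposition 5.1.6.10]{HTT}, and its right adjoint preserves colimits. So it is a closed submodule. Its coidempotent object has the value
\[\int^{T\in\cD}\Map(yc,T)\times\Map(T,yc')\]
at $(c,c')$. The image of this space in $\Map_\cC(c,c')$ is $I(c,c')$. Apply Theorem~\ref{thm:modules}(1).
\end{proof}

The next lemma is a form of Lurie's observation that a homotopy idempotent with one further coherence splits; see \cite{Shu}. We give a direct proof by the classical telescope argument.

\begin{lem}\label{lem:lift}
Every retract of $\tau_{\le1}yc$ is the $1$-truncation of a retract of $yc$.
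\end{lem}
\begin{proof}
Write $X=yc$ and $\tau=\tau_{\le1}$. Let $\bar r\colon\tau X\to P$ and $\bar s\colon P\to\tau X$ satisfy $\bar r\bar s\simeq\id$. By the Yoneda lemma, $\pi_0\End(X)=\pi_0\End(\tau X)$. So $\bar s\bar r$ lifts to a map $e\colon X\to X$, and $e^2\simeq e$. Put
\[T=\colim\bigl(X\xrightarrow{e}X\xrightarrow{e}\cdots\bigr),\]
with structure maps $i_k\colon X\to T$. After truncation, this sequence interleaves with copies of $P$. Hence $\tau T\simeq P$, and $\tau i_k\simeq\bar r$ under this identification.

The map $\Map(T,X)\to\Map(T,\tau X)$ is the limit of a tower of copies of $X(c)\to\tau X(c)$. Its fibres are limits of towers of nonempty connected spaces, so they are nonempty. We can therefore choose $s\colon T\to X$ with $\tau s\simeq\bar s$. Then $si_k\simeq e$ for all $k$, as this can be checked after truncation. The map $\varphi=i_0s\colon T\to T$ satisfies
\[\tau\varphi\simeq\id,\qquad\varphi i_k\simeq i_0e\simeq i_{k+1}e^{k+2}\simeq i_{k+1}e\simeq i_k.\]
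It suffices to show that $\varphi$ is an equivalence, for then $T$ is a retract of $X$.

Evaluate at an object $c'$ and put $W=T(c')$. The self-map $\varphi$ of $W$ is the identity on $\pi_0$ and is bijective on fundamental groups. Every map $\alpha\colon S^n\to W$ factors through some $i_k$, so $\varphi\alpha$ is freely homotopic to $\alpha$. It follows that $\varphi_*\colon\pi_n(W,w)\to\pi_n(W,\varphi w)$ is injective.

For surjectivity, let $\beta\in\pi_n(W,\varphi w)$. Transport it along a path to a class $\alpha\in\pi_n(W,w)$. Then $\varphi_*\alpha$ is freely homotopic to $\beta$, so $\beta=\gamma\cdot\varphi_*\alpha$ for some $\gamma\in\pi_1(W,\varphi w)$. Writing $\gamma=\varphi_*\gamma'$ gives $\beta=\varphi_*(\gamma'\cdot\alpha)$.
\end{proof}

\begin{thm}\label{thm:atomic}
A dualizable presentable $\infty$-category $\cX$ is a presheaf $\infty$-category if and only if $\tau_{\le1}\cX\simeq\cP_1(\cD)$ for some small $\infty$-category $\cD$.
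\end{thm}
\begin{proof}
Necessity is clear. For the converse, write $\cX=\cP(\cC)^I$ and $\tau=\tau_{\le1}$. By Remark~\ref{rem:trunc}, $\cP_1(\cD)$ is a closed submodule of $\cP_1(\cC)$. Let $P_d\in\cP_1(\cC)$ be the images of its truncated representables. The functors $\Map(P_d,-)\colon\cP_1(\cC)\to\cS_{\le1}$ preserve colimits. Writing $P_d$ as a colimit of objects $\tau yc$ shows that it is a retract of one of them. By Lemma~\ref{lem:lift}, $P_d\simeq\tau T_d$ for an atomic object $T_d$ of $\cP(\cC)$.

The counit $\tau I^\infty(yc')\to\tau yc'$ has image $I(-,c')$ on $\pi_0$. Its source is a colimit of objects $P_d$, and every map $P_d\to\tau yc'$ factors through it. So $f\colon c\to c'$ lies in $I$ if and only if $\tau y(f)$ factors through some $P_d$.

Truncation is bijective on homotopy classes of maps between retracts of representables. The last condition therefore says that $y(f)$ factors through some $T_d$. Lemma~\ref{lem:trace} completes the proof.
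\end{proof}

\subsection{A dualizable $\infty$-topos without atomic objects}

We use a theorem of Dydak--Minc and of Freyd--Heller \cite{FH}; see also \cite{Dyd}. It provides a CW complex $K$ and a map $e\colon K\to K$ with $e^2$ freely homotopic to $e$, such that $e$ does not split in the homotopy category of unpointed spaces.

\begin{thm}\label{thm:exotic}
There is a dualizable $\infty$-topos $\cX$ with $\tau_{\le0}\cX\simeq\mathrm{Set}$ which has no atomic objects. It is an essential subtopos of $\cP(\cC)$ for an $\infty$-category $\cC$ whose homotopy category has one object and two morphisms.
\end{thm}
\begin{proof}
Let $M\subset\Map(K,K)$ be the submonoid formed by the components of $\id$ and $e$. These components are distinct, since $e$ does not split. Put $\cC=BM$, and let $U\in\cP(\cC)$ be the representable presheaf. The set $I=\{e\}$ is an idempotent ideal of $\h\cC$. Let $\cX=\cP(\cC)^I$.

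An object $F$ of $\cP_0(\cC)$ is a set with an idempotent operator $e$. By \eqref{eq:coend}, $\tau_{\le0}I(F)$ is the quotient $F/(x\sim xe)$ with the trivial action. Applying $\tau_{\le0}I$ again changes nothing, and $I^\infty\to I^{\otimes2}$ is $0$-connected. By Remark~\ref{rem:trunc}, $\tau_{\le0}\cX$ is thus the category of sets with trivial action, which is $\mathrm{Set}$.

Suppose that $T\in\cX$ is atomic. Since $j^*$ preserves colimits, $T$ is also atomic in $\cP(\cC)$. So there are maps $r\colon U\to T$ and $s\colon T\to U$ with $rs\simeq\id$. As $T\in\cX$, the map $s$ factors through $I^\infty(U)\to U$. Hence $sr$ lies in $I$, that is, $sr\simeq e$. The action of $M$ on $K$ extends to a colimit-preserving functor $\cP(\cC)\to\cS$ that sends $U$ to $K$. It carries $(r,s)$ to a splitting of $e$, a contradiction.
\end{proof}

\section{Questions and future directions}

Some hypothesis is needed in Theorem~\ref{thm:almost}. In a nonzero stable $\cV$, the unit is the only ideal, whereas both $0$ and $\one$ are coidempotent. We do not know the weakest natural hypothesis.

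\begin{qu}
Does Theorem~\ref{thm:almost} hold for every Postnikov complete presentably monoidal $\infty$-category?
\end{qu}

Theorem~\ref{thm:modules} gives a presentation of the dualizable modules over any tower-complete base. Intrinsic axioms are now available over $\cS$ by Theorem~\ref{thm:main}, and over $\mathrm{Sp}_{\ge0}$ by \cite{LLS}.

\begin{qu}
What are the corresponding axioms over pointed spaces and over commutative monoids in spaces?
\end{qu}

\end{document}
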